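\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\SF}{\mathrm{SF}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\head}[1]{\par\bigskip\noindent\textbf{#1}}

\begin{document}

\begin{center}
\Large A Short Proof of the Cameron--Erd\H{o}s Conjecture
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent Green and Sapozhenko proved that $\{1,\dots,N\}$ has asymptotically $c(N)2^{N/2}$ sum-free subsets, where $c(N)$ depends only on the parity of $N$. We give a short, self-contained proof by elementary counting. In place of an inverse theorem for sumsets we use the fact that triangles and pentagons are not bipartite.
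\end{abstract}

\head{1. Introduction.} Call a set $A$ of integers \emph{sum-free} if $x+y\notin A$ whenever $x,y\in A$, and let $\SF(N)$ be the family of sum-free subsets of $[N]=\{1,\dots,N\}$. The odd numbers and the numbers greater than $N/2$ each supply $2^{\lceil N/2\rceil}$ members of this family. Cameron and Erd\H{o}s \cite{CE} predicted that these examples give the right order of magnitude.

\begin{conjecture}[Cameron--Erd\H{o}s]
$|\SF(N)|=O(2^{N/2})$.
\end{conjecture}

They found an asymptotic formula for the number of sum-free subsets of $(N/3,N]$. The estimate $|\SF(N)|=2^{N/2+o(N)}$ is due to Alon \cite{Alon}, to Calkin \cite{Calkin}, and to Erd\H{o}s and Granville. The conjecture itself was settled by Green \cite{Green} and, independently, by Sapozhenko \cite{Sap}.

Both proofs cover $\SF(N)$ by a small family of sets, now called containers, and then determine the structure of the large ones. Green constructs containers with few solutions to $x+y=z$ by Fourier analysis, and studies them using Kneser's theorem and a result of Lev, {\L}uczak and Schoen. Sapozhenko uses independent sets in graphs and an inverse theorem of Freiman. Today one can also combine the hypergraph container theorem, the arithmetic removal lemma and the structure theorem of Deshouillers, Freiman, S\'os and Temkin; see \cite[\S2]{BLST}. That deduction is brief, but it rests on three substantial theorems.

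Our purpose is to prove the theorem of Green and Sapozhenko, in the following form, without any of these results.

\begin{theorem}\label{main}
There are constants $0<c_0<c_1$ such that
\[ |\SF(N)|=c(N)2^{N/2}+O(2^{0.499N}), \]
where $c(N)=c_0$ for even $N$ and $c(N)=c_1$ for odd $N$.
\end{theorem}

\head{2. A plan for the count.} Throughout, $N$ is large and $m=\lfloor N/200\rfloor$. We say that $a\in[N]$ is \emph{popular} for a set $C\subseteq[N]$ if
\[ |C\cap(C-a)|>m\qquad\text{or}\qquad |C\cap(a-C)|>m, \]
that is, if $a$ is a difference of two elements of $C$ in more than $m$ ways, or a sum in more than $m$ ways. The \emph{core} of $C$ consists of the elements of $C$ which are not popular for $C$.

\medskip\noindent
Part I (\S3). We cover $\SF(N)$ by $2^{o(N)}$ containers of size at most $N/2+o(N)$. Nothing is required of their additive structure.

\medskip\noindent
Part II (\S4). Very few sum-free subsets of a container include a popular element, so we may replace each container by its core. Small cores can be ignored. In a large core \emph{every} element is unpopular, including the largest and the smallest. From this we deduce directly that the core consists of odd numbers or lies in $(N/3,N]$.

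\medskip\noindent
These two parts reduce the problem to the case treated by Cameron and Erd\H{o}s, and they replace the whole of the argument of \cite{Green}. One could finish, as is done there, by quoting \cite{CE}. For completeness we prove what is needed in \S5.

Part I is a compressed form of known arguments. The use of the least elements of a sum-free set, working modulo $N$, is Alon's \cite{Alon}. The construction of the containers follows Kleitman and Winston \cite{KW} and Sapozhenko \cite{SapReg}; see also the survey \cite{Sam}. In Part II, the count by disjoint forbidden pairs appears in \cite[Corollary 13]{Green}, where it is applied after the structure of the containers is known. What is new here is to apply it beforehand, and then to obtain the structure from odd cycles.

\head{3. Construction of the containers.}

\begin{proposition}\label{containers}
There is a family $\F$ of $2^{o(N)}$ subsets of $[N]$, each of size at most $N/2+o(N)$, such that every $A\in\SF(N)$ lies in a member of $\F$.
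\end{proposition}

\begin{proof}
In this proof we identify $[N]$ with $\mathbb{Z}/N\mathbb{Z}$ and form sumsets modulo $N$. Put $k=\lceil N^{1/3}\rceil$. For $S,T\subseteq[N]$ with $|S|=k^2$ and $|T|\le k^2$, define
\[ D=D(S,T)=\{x\notin S+T:\ |(S+x)\setminus(S+T)|\le k\}. \]
Let $\F$ consist of the sets $S\cup D(S,T)$. Then $|\F|\le(N+1)^{2k^2}=2^{o(N)}$. Counting the pairs $(s,x)\in S\times D$ with $s+x\in S+T$ gives
\[ (k^2-k)|D|\le k^2|S+T|\le k^2(N-|D|). \]
Hence $|S\cup D|\le k^2+N/(2-1/k)=N/2+o(N)$.

Now let $A\in\SF(N)$. If $|A|\le k^2$, take any $S\supseteq A$ of size $k^2$. Otherwise let $S$ consist of the $k^2$ least elements of $A$, and put $A'=A\setminus S$. Then $S+A'$ is disjoint from $A'$. Indeed, for $s\in S$ and $x\in A'$ the integer $s+x$ is not in $A$, while $s+x-N\le s<\min A'$.

Choose $T\subseteq A'$ to maximise $|S+T|-k|T|$. Comparison with the empty set gives $|T|\le N/k\le k^2$. Comparison with $T\cup\{x\}$ gives $|(S+x)\setminus(S+T)|\le k$ for all $x\in A'$. Thus $A\subseteq S\cup D(S,T)$.
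\end{proof}

\head{4. The structure of large cores.} If $B$ is the core of some set, then no element of $B$ is popular for $B$. This is the only property of cores needed for the next result.

\begin{proposition}\label{structure}
Suppose that $B\subseteq[N]$, that $|B|>(N-m)/2$, and that no element of $B$ is popular for $B$. Then either $B$ consists of odd numbers or $B\subseteq(N/3,N]$.
\end{proposition}

Fix such a set $B$, and put $M=\max B$. Colour $I=\{0,1,\dots,M\}$ with two colours, one for $B$ and one for $I\setminus B$. We first show that a step whose length is in $B$ nearly always changes the colour.

\begin{lemma}\label{colour}
We have $M\ge N-2m$. For each $a\in B$, at most $6m$ of the pairs $\{y,y+a\}\subseteq I$ are monochromatic.
\end{lemma}

\begin{proof}
The sets $B$ and $M-B$ lie in $I$, and they share at most $m$ elements because $M$ is not popular. Their union therefore has size at least $2|B|-m\ge N+1-2m$. It follows that $M\ge N-2m$, and that the set $Z$ of points of $I$ outside the union has size at most $2m$.

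A monochromatic pair lies in $B$, lies in $M-B$, or meets $Z$. As $a$ is not popular, these cases account for at most $m$, $m$ and $4m$ pairs $\{y,y+a\}$ respectively.
\end{proof}

Put $L=N-32m$, so that $2N/3\le L\le M$.

\begin{lemma}\label{cycle}
Let $r\in\{3,5\}$, and let $z_0,z_1,\dots,z_r=z_0$ be a closed walk in the integers with $\max z_i-\min z_i\le L$. Then the step lengths $|z_i-z_{i-1}|$ do not all lie in $B$.
\end{lemma}

\begin{proof}
At least $M-L+1>30m$ translates of the walk lie in $I$. Each has a monochromatic step, since $r$ is odd. If all the step lengths were in $B$, Lemma \ref{colour} would allow at most $6mr\le30m$ such translates.
\end{proof}

\begin{proof}[Proof of Proposition \ref{structure}]
Suppose that $B$ has an element $s\le N/3$. Let $2x\le L$ be an even element of $B$, and consider the triangle and the pentagon
\[ -x\to0\to x\to-x,\qquad\quad -x\to s\to0\to-s\to x\to-x. \]
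Both lie in $[-L/2,L/2]$. Their step lengths are
\[ x,\ x,\ 2x\qquad\text{and}\qquad x+s,\ s,\ s,\ x+s,\ 2x. \]
By Lemma \ref{cycle}, neither $x$ nor $x+s$ is in $B$. So $\{x,x+s\}$ is a monochromatic pair in $I$, and Lemma \ref{colour} leaves at most $6m$ possibilities for $x$. There are $16m$ even numbers in $(L,N]$, so $B$ has at most $22m$ even elements in all. Since $|B|\ge(N+1-m)/2$, it omits at most $23m$ of the odd numbers in $[N]$.

Now suppose that some $a\in B$ is even. The map $y\mapsto|y-a|$ sends the odd numbers in $[N]$ to odd numbers in $[N]$, and is at most two-to-one. Hence $y$ and $|y-a|$ both lie in $B$ for at least $N/2-3\cdot23m>2m$ values of $y$. Each of these values belongs to $B\cap(B+a)$ or to $B\cap(a-B)$. This makes $a$ popular, a contradiction.
\end{proof}

\begin{corollary}\label{typical}
All but $O(2^{0.499N})$ members of $\SF(N)$ consist of odd numbers or lie in $(N/3,N]$.
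\end{corollary}

\begin{proof}
Fix $C\in\F$, with core $B$. If $a$ is popular for $C$, then $C$ contains at least $m/2$ disjoint two-element sets with sum $a$ or with difference $a$. For sums, discard the representation $a/2+a/2$ if it occurs. For differences, the pairs $\{y,y+a\}$ form disjoint paths, and we take alternate edges. A sum-free set containing $a$ cannot contain both members of any such pair. Summing over $a$, we find that at most $N2^{|C|}(3/4)^{m/2}$ sum-free subsets of $C$ are not contained in $B$.

By Proposition \ref{structure}, either all subsets of $B$ have the stated form, or $B$ has at most $2^{(N-m)/2}$ subsets. So by Proposition \ref{containers} the number of exceptions is at most
\[ 2^{N/2+o(N)}\left((3/4)^{m/2}+2^{-m/2}\right). \]
This is $O(2^{0.499N})$, because $\frac1{400}\log_2\frac43>0.001$.
\end{proof}

\head{5. Sum-free sets with no small element.} It remains to count the sum-free subsets of $(N/3,N]$. The asymptotic formula for these is due to Cameron and Erd\H{o}s \cite{CE}, and we claim no novelty for the method. A closely related count occurs in Backelin's work on numerical semigroups \cite{Back}.

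For $t\ge1$, let $h(t)$ be the number of pairs $(X,Y)$ of subsets of $\{0,\dots,t\}$ with
\[ 0\in X,\qquad t\in Y,\qquad (X+X)\cap Y=\emptyset. \]

\begin{lemma}\label{series}
We have $h(t)=O((8/3)^t)$. Moreover
\[ H_0:=\sum_{t\ \mathrm{even}}h(t)8^{-t/2}\le3,\qquad H_1:=\sum_{t\ \mathrm{odd}}h(t)8^{-t/2}\ge\sqrt2. \]
\end{lemma}

\begin{proof}
If $X$ avoids $(0,t/2]$, then the condition on $X+X$ just says that $X$ and $Y$ are disjoint. The number $h_0(t)$ of these pairs is therefore $6^j$ for $t=2j+1$, and $2\cdot6^j$ for $t=2j+2$.

In any other pair the least positive element $b$ of $X$ satisfies $b<t/2$, since $t\in Y$ rules out $b=t/2$. Fix $b$. For $n\ge2b$, let $P_n$ be the set of pairs $(X,Y)$ of subsets of $\{0,\dots,n\}$ such that the two least elements of $X$ are $0$ and $b$, and $Y$ avoids $X\cup(X+b)$. In $P_{2b}$ there are two choices at each point of $(0,b)$, three at each point of $(b,2b)$ and two at $2b$. So $|P_{2b}|=2\cdot6^{b-1}$.

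Put $u=n+1-b$. Each pair in $P_n$ has two extensions to $P_{n+1}$ with $n+1\notin Y$. It has one more, with $n+1\in Y$, exactly when $u\notin X$. Since $b<u\le n<u+b$, the map $(X,Y)\mapsto(X\cup\{u\},Y\setminus\{u\})$ sends $P_n$ into itself. It is at most three-to-one, so at most two thirds of the pairs in $P_n$ have $u\notin X$. Thus $|P_{n+1}|\le\frac83|P_n|$, and at most $\frac23|P_{t-1}|$ pairs in $P_t$ have $t\in Y$. Summing over $b$ gives
\[ 0\le h(t)-h_0(t)\le\frac12\sum_{1\le b<t/2}6^{b-1}(8/3)^{t-2b}. \]
As $6<(8/3)^2$, the first assertion follows. The terms $h_0(t)$ contribute $1$ to $H_0$ and $\sqrt2$ to $H_1$. The rest of $H_0$ is at most
\[ \frac12\sum_{b\ge1}6^{b-1}8^{-b}\sum_{j\ge1}(8/9)^j=2. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $f(N)$ be the number of sum-free sets $A\subseteq[N]$ with $N\in A$. The least element $s$ of such a set cannot be $N/2$, and there are $2^{\lceil N/2\rceil-1}$ sets with $s>N/2$.

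Suppose that $N/3<s<N/2$, and put $t=N-2s$, so that $0<t<s$. Any solution of $x+y=z$ in $[s,N]$ has $x,y\in[s,s+t]$ and $z\in[2s,2s+t]$. Write the parts of $A$ in these two intervals as $s+X$ and $2s+Y$. There are $h(t)$ choices for $(X,Y)$, and the $s-t-1$ points between the intervals are unrestricted. The number of sets with this value of $s$ is therefore
\[ h(t)2^{s-t-1}=2^{N/2-1}h(t)8^{-t/2}. \]
Here $t$ runs over the integers in $(0,N/3)$ with the same parity as $N$. By Lemma \ref{series}, dropping the condition $t<N/3$ changes the total by $O(2^{N/2}(8/9)^{N/6})=O(2^{0.499N})$.

The number of sets $A$ consisting of odd numbers is $2^{(N-1)/2}$ if $N$ is odd and $0$ if $N$ is even. Only $O(2^{N/3})$ of them lie in $(N/3,N]$. Corollary \ref{typical} now gives
\[ f(N)=\gamma_i2^{N/2-1}+O(2^{0.499N})\qquad\text{for }N\equiv i\pmod2, \]
where $\gamma_0=1+H_0$ and $\gamma_1=2\sqrt2+H_1$. Since $|\SF(N)|=1+f(1)+\dots+f(N)$, summing geometric series yields the required formula with
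\[ c_0=\gamma_0+\gamma_1/\sqrt2,\qquad c_1=\gamma_1+\gamma_0/\sqrt2. \]
Finally, Lemma \ref{series} shows that $\gamma_0\le4<3\sqrt2\le\gamma_1$, and so $c_0<c_1$.
\end{proof}

\head{Concluding remarks.} We have not tried to optimise the exponent $0.499$. The threshold $N/3$ was chosen to suit \S5, as the proof of Proposition \ref{structure} needs only $2s\le L$. Taking $m$ to be a smaller multiple of $N$ therefore shows, for any fixed $\delta>0$, that all but an exponentially small proportion of the sum-free subsets of $[N]$ consist of odd numbers or lie in $[(\frac12-\delta)N,N]$.

\begin{thebibliography}{10}

\bibitem{Alon} N. Alon, \emph{Independent sets in regular graphs and sum-free subsets of finite groups}, Israel J. Math. \textbf{73} (1991), 247--256.

\bibitem{Back} J. Backelin, \emph{On the number of semigroups of natural numbers}, Math. Scand. \textbf{66} (1990), 197--215.

\bibitem{BLST} J. Balogh, H. Liu, M. Sharifzadeh and A. Treglown, \emph{The number of maximal sum-free subsets of integers}, Proc. Amer. Math. Soc. \textbf{143} (2015), 4713--4721.

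\bibitem{Calkin} N. J. Calkin, \emph{On the number of sum-free sets}, Bull. London Math. Soc. \textbf{22} (1990), 141--144.

\bibitem{CE} P. J. Cameron and P. Erd\H{o}s, \emph{On the number of sets of integers with various properties}, in Number Theory (Banff, 1988), de Gruyter, Berlin, 1990, 61--79.

\bibitem{Green} B. Green, \emph{The Cameron--Erd\H{o}s conjecture}, Bull. London Math. Soc. \textbf{36} (2004), 769--778; arXiv:math/0304058.

\bibitem{KW} D. J. Kleitman and K. J. Winston, \emph{On the number of graphs without 4-cycles}, Discrete Math. \textbf{41} (1982), 167--172.

\bibitem{Sam} W. Samotij, \emph{Counting independent sets in graphs}, European J. Combin. \textbf{48} (2015), 5--18.

\bibitem{SapReg} A. A. Sapozhenko, \emph{On the number of independent sets in extenders}, Diskret. Mat. \textbf{13} (2001), 56--62.

\bibitem{Sap} A. A. Sapozhenko, \emph{The Cameron--Erd\H{o}s conjecture}, Dokl. Akad. Nauk \textbf{393} (2003), 749--752; Discrete Math. \textbf{308} (2008), 4361--4369.

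\end{thebibliography}

\end{document}
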